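\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\TT}{\mathcal T}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\hgt}{ht}

\title[Cross sections for piecewise M\"obius maps]{Cross sections for geodesic flows and piecewise M\"obius maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider eventually expanding piecewise M\"obius maps in $\R^d$ with bounded distortion, integrable logarithmic derivative, and branches in a discrete group. Every such map has a natural extension of positive Lebesgue measure, whose suspension covers the geodesic flow finitely many times. The number of sheets is the number of tail classes in a typical orbit of the group. We deduce first return cross sections, entropy formulas and continuity of entropy for the $\alpha$-Rosen fractions at all positive parameters, for the $\alpha$-continued fractions of every triangle group with one cusp, and for continued fractions in higher dimension.
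\end{abstract}

\maketitle

\section{Introduction}

Arnoux and Schmidt \cite{AS13} proved that, for each $\alpha\in(0,1]$, the natural extension of Nakada's $\alpha$-continued fraction map $T_\alpha$ \cite{N81} is double covered by a first return map of the geodesic flow on the modular surface. Their proof takes two facts from \cite{KSS}: a planar model $\Omega_\alpha$ of the natural extension, and the identity $h(T_\alpha)\mu(\Omega_\alpha)=\pi^2/6$. Here we obtain the model, the identity and the cross section together, for a general class of maps in any dimension.

Let $\Gamma$ be a discrete group of M\"obius transformations of $\R^d\cup\{\infty\}$, not necessarily orientation preserving, and let $X=\Gamma\backslash T^1\HH$ be the unit tangent bundle of its hyperbolic orbifold. Let $K\subset\R^d$ be a bounded Borel set of positive measure. A \emph{$\Gamma$-map} is a map $T:K\to K$ of the form $Tx=\gamma(x)x$, with $\gamma:K\to\Gamma$ Borel. Writing $|g'(x)|$ for the conformal factor of $g$ at $x$, put
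\[
\gamma_n(x)=\gamma(T^{n-1}x)\cdots\gamma(x),\qquad \tau_n(x)=\log|\gamma_n(x)'(x)|,\qquad \tau=\tau_1 .
\]
We call $T$ \emph{admissible} if there are $\varepsilon,c,\delta>0$ such that, for almost all $x$ and all $n\ge1$,
\begin{itemize}
\item[(A1)] $\tau_n(x)\ge n\varepsilon-c$;
\item[(A2)] $|T^nx-\gamma_n(x)\infty|\ge\delta$;
\item[(A3)] $\tau$ is Lebesgue integrable on $K$.
\end{itemize}
Condition (A1) is eventual expansion, and (A2) is R\'enyi's bound on distortion. The sets on which $\gamma$ is constant need only be measurable, and no invariant measure is assumed to exist.

Give the geodesic from $y$ to $x$ the coordinates $(x,w)$, where $w=(y-x)/|y-x|^2$. Let $\TT$ be the self-map of $K\times\R^d$ that applies $\gamma(x)$ to this geodesic, and let $\mu=dx\,dw$. Points $x,x'\in K$ are \emph{tail equivalent} if $T^kx=T^lx'$ for some $k,l\ge0$.

\begin{Thm}\label{t:main}
Let $T$ be an admissible $\Gamma$-map. Then $\Gamma$ is a lattice, and there are an integer $D\ge1$ and a bounded Borel set $\Omega\subset K\times\R^d$ with $\mu(\Omega)>0$, with the following properties.
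\begin{enumerate}
\item Almost every $\TT$-orbit enters $\Omega$. The system $(\Omega,\TT,\mu)$ is the natural extension of $T$ with the marginal measure. This measure has bounded density and at most $D$ ergodic components.
\item For almost every $x\in K$, the set $\Gamma x\cap K$ consists of exactly $D$ tail classes.
\item A special flow over $(\Omega,\TT,\mu)$ is a $D$-to-one extension of the geodesic flow on $X$. The entropy of $T$ for the normalized marginal measure satisfies
\begin{equation}\label{e:entropy}
h(T)\,\mu(\Omega)=d\,D\,\vol(X).
\end{equation}
\item The base of this special flow embeds in $X$ as a cross section with first return map $\TT$ if and only if $D=1$.
\end{enumerate}
\end{Thm}

We call $D$ the \emph{degree} of $T$ relative to $\Gamma$. Degree one means that Serret's theorem, that equivalent numbers have the same tail, holds almost everywhere.

\begin{Cor}\label{c:factor}
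An admissible $\Gamma$-map that satisfies Serret's theorem almost everywhere is ergodic, and its natural extension is a first return map of the geodesic flow on $X$. If the orientation preserving subgroup $\Gamma^+$ has index two, then the natural extension is double covered by a first return map on $\Gamma^+\backslash T^1\HH$.
\end{Cor}

When $\Gamma$ has a cusp at $\infty$, we give a simple test for degree one. The next result applies it to two families, whose definitions are recalled in Subsection~\ref{ss:maps}.

\begin{Thm}\label{t:families}
Let $q\ge3$ and $m\ge2$.
\begin{enumerate}
\item For every $\alpha\in(0,1/\lambda_q]$, the natural extension of the $\alpha$-Rosen map $T_{q,\alpha}$ is double covered by a first return map of the geodesic flow on the Hecke surface of index $q$, and
\[
h(T_{q,\alpha})\,\mu(\Omega)=\frac{(q-2)\pi^2}{2q}.
\]
\item For every $\alpha\in(0,1)$, the natural extension of $T_{m,q,\alpha}$ is a first return map of the geodesic flow on the orbifold of signature $(m,q,\infty)$, and
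\[
h(T_{m,q,\alpha})\,\mu(\Omega)=2\pi^2\Big(1-\frac1m-\frac1q\Big).
\]
\end{enumerate}
All of these maps are ergodic, and in each family the entropy is continuous in $\alpha$.
\end{Thm}

The case $q=3$ of (1) is the main theorem of \cite{AS13}, together with the results of \cite{KSS} on which it rests; for continuity see also \cite{Tiozzo}. For $q>3$, the cross section was obtained in \cite{AS13} on the interval $[\alpha_0(q),1/\lambda_q]$ of \cite{KSSm}, using Nakada's entropy calculation \cite{N10}. That interval omits all small $\alpha$.

The maps in (2) are due to Calta, Kraaikamp and Schmidt \cite{CKS20}. For $m=3$ they proved ergodicity and continuity of entropy, and conjectured the entropy formula \cite{CKS23}. They also asked about $m>3$. Schmidt \cite{Sch25} proved the conjecture, and its analog for $m=2$. In that work the first return map is the natural extension of an acceleration of the map. Part (2) holds for all $m$ and for the map itself.

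Theorem~\ref{t:higher} gives the corresponding result in higher dimension. Natural extensions were known there for algorithms with a finite range structure, such as the nearest integer complex continued fractions \cite{EINN,ENN}. Without that structure, Lukyanenko and Vandehey \cite{LV} proved ergodicity and the almost everywhere Serret theorem for a large class of algorithms, using a cross section whose return map skips digits. In Euclidean space we obtain an invariant measure of bounded density, and a section whose return map moves one digit at a time.

\medskip

The coding of geodesics by continued fractions goes back to Artin. Cross sections for the Gauss map were given by Series \cite{Series}, Adler and Flatto \cite{AF}, and Arnoux \cite{Arnoux}. The general results closest to Theorem~\ref{t:main} are in \cite{AS14,AS19,CKS22}. They assume a planar domain of positive measure on which $\TT$ is bijective, and those concerning first returns reduce that property to the entropy identity. At the end of \cite{AS19}, Arnoux and Schmidt ask for conditions that guarantee positive measure. They ask in particular whether, for a lattice, the natural extension is a return map of the geodesic flow, and what happens in higher dimension. Theorem~\ref{t:main} answers these questions for admissible maps.

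Several ideas are borrowed. The coordinates $(x,w)$ and the contraction in $w$ come from \cite{Arnoux,AS13,AS19}. Trapping regions, and the deduction of Serret's theorem from a first return map, appear in work of Katok and Ugarcovici \cite{KU10,KU12}. Panti \cite{Panti} counts the tail classes in an orbit for a class of algorithms over the extended modular group. The use of deep cusp excursions is modeled on \cite{N10,LV}. Our main step is to note that a trapping region of finite volume has finite fibers over $X$, so that the dynamics becomes a sequence of maps between finite sets. Their images stabilize, much as in coupling from the past \cite{PW}.

\section{Background}

\subsection{Continued fractions for triangle groups}\label{ss:maps}
For $m\ge2$ and $q\ge3$, let
\[
a=2\cos\frac\pi m,\qquad b=2\cos\frac\pi q,\qquad \lambda=a+b,\qquad Ax=x+\lambda,\qquad Cx=a-\frac1x .
\]
The group $G_{m,q}=\langle A,C\rangle$ is a Fuchsian triangle group of signature $(m,q,\infty)$. Its coarea is $2\pi(1-1/m-1/q)$, and the stabilizer of $\infty$ is $\langle A\rangle$. Put
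\[
I_\alpha=[\ell_-,\ell_+)=[(\alpha-1)\lambda,\alpha\lambda).
\]
For $0<\alpha<1$, the map of \cite{CKS20} is $T_{m,q,\alpha}x=A^kC^lx$. Here $l\ge1$ is least with $C^lx\notin I_\alpha$, and $k$ is chosen so that the result is in $I_\alpha$.

When $m=2$ we have $a=0$ and $\lambda=b=:\lambda_q$, and $G_{2,q}$ is the Hecke group. For $0<\alpha\le1/\lambda_q$, the $\alpha$-Rosen map \cite{DKS} is $T_{q,\alpha}x=|1/x|-k\lambda_q$, with $k$ again chosen so that the result is in $I_\alpha$. Its branches lie in the group $G_q^*$ generated by $G_{2,q}$ and $x\mapsto-x$. This contains $G_{2,q}$ with index two, and its stabilizer of $\infty$ consists of the maps $x\mapsto\pm x+k\lambda_q$. Nakada's maps are the case $q=3$.

Since $\Gamma$ is countable, we may remove the $\Gamma$-orbit of any null set from the domain of a $\Gamma$-map. We therefore assume that $K$ misses $\Gamma\infty$, and that conditions imposed almost everywhere hold on all of $K$.

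\subsection{Geodesic flow on a hyperbolic orbifold}
Let $\HH=\R^d\times(0,\infty)$ be hyperbolic space, and let $\hgt$ denote the last coordinate of a point, or of the base point of a vector. Write $\Phi_t$ for the geodesic flow on both $T^1\HH$ and $X$, and $\pr:T^1\HH\to X$ for the projection. For $E\subset T^1\HH$ and $\xi\in X$, put $E_\xi=E\cap\pr^{-1}(\xi)$. The action of $\Gamma$ is free off a null set, so Liouville measure satisfies
\begin{equation}\label{e:unfold}
\vol(E)=\int_X\#E_\xi\;d\vol(\xi).
\end{equation}

We use the following standard results.

\smallskip
\emph{Ergodicity.} If $E\subset X$ satisfies $0<\vol(E)<\infty$ and $\Phi_1E\subset E$, then $E$ has full measure. In particular $\Gamma$ is then a lattice, and $\Phi_1$ is ergodic. This is Moore's theorem \cite{Moore} applied to the indicator of $E$: in a unitary representation of the identity component of $\mathrm{Isom}(\HH)$, a vector fixed by a hyperbolic element is fixed by every element.

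\smallskip
\emph{Entropy.} For a lattice, $\Phi_1$ has entropy $d$ with respect to normalized Liouville measure \cite{Sullivan,OP}. Finite-to-one extensions preserve entropy \cite{AR}, which also reduces the previous statement to torsion free groups. The entropy of a special flow is the entropy of its base divided by the mean of the roof function \cite{Abramov}.

\smallskip
\emph{Cusps.} We say that $\infty$ is a \emph{cusp} if its stabilizer $\Gamma_\infty$ is a cocompact group of Euclidean isometries. By Shimizu's lemma \cite{Waterman}, the radii of the isometric spheres of $\Gamma$ are then bounded by some $H$. Hence
\begin{equation}\label{e:shimizu}
\hgt(P)\,\hgt(gP)\le H^2\qquad(P\in\HH,\ g\in\Gamma\setminus\Gamma_\infty).
\end{equation}

\section{Lebesgue coordinates for Liouville measure}

For $x\in\R^d$, let $J_x(y)=(y-x)/|y-x|^2$. This M\"obius transformation sends $x$ to $\infty$ and $\infty$ to $0$. Let $v(x,w,t)$ be the image under $J_x^{-1}$ of the upward unit vector based at $(w,e^t)$. Then $v$ is a diffeomorphism from $\R^{2d+1}$ onto the set of unit vectors with finite forward endpoint. The vector $v(x,w,t)$ is tangent to the geodesic with coordinates $(x,w)$, and
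\[
\Phi_s\,v(x,w,t)=v(x,w,t+s).
\]
The base point of $v(x,0,t)$ is $(x,e^{-t})$.

\begin{Lem}\label{l:action}
Let $g$ be a M\"obius transformation with $gx\ne\infty$. Then $g_x=J_{gx}\,g\,J_x^{-1}$ is a similarity of ratio $1/|g'(x)|$, with $|g_x0|=1/|gx-g\infty|$, and
\[
g\,v(x,w,t)=v\big(gx,\;g_xw,\;t-\log|g'(x)|\big).
\]
\end{Lem}

\begin{proof}
The map $g_x$ fixes $\infty$, so it is a similarity. Its ratio is
\[
\lim_{w\to\infty}\frac{|g_xw|}{|w|}=\lim_{y\to x}\frac{|y-x|}{|gy-gx|}=\frac1{|g'(x)|}.
\]
Also $g_x0=J_{gx}(g\infty)$. Finally, a similarity preserves upward vectors and multiplies heights by its ratio.
\end{proof}

The Jacobian matrix of $(x,w)\mapsto(gx,g_xw)$ is block triangular, with determinant $\pm1$. So this map preserves $\mu$, and $dx\,dw\,dt$ is invariant under all isometries. It is therefore Liouville measure, and we adopt this normalization for $\vol$.

Suppose $d=1$. The geodesic leaving $(0,1)$ at angle $\theta$ from the downward vertical ends at $\tan(\theta/2)$. Thus $dx\,dw\,dt$ is half the product of area and angle, and $\vol(X)$ is $\pi$ times the coarea of $\Gamma$. In the coordinate $y^*=-1/y$, the measure $\mu$ takes its customary form $(1+xy^*)^{-2}dx\,dy^*$.

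\section{The cross section}

In this section and the next, $T$ is an admissible $\Gamma$-map.

\subsection{A trapping region}
We have $\TT(x,w)=(Tx,\gamma(x)_xw)$ and $\TT^n(x,w)=(T^nx,w_n)$, where $w_n=\gamma_n(x)_xw$. By Lemma~\ref{l:action}, the map $w\mapsto w_n$ is a similarity of ratio $e^{-\tau_n(x)}$, and
\begin{equation}\label{e:contract}
|w_n|\le 1/\delta+e^{c-n\varepsilon}|w| .
\end{equation}
Summing a geometric series shows that, given (A1), it is enough to check (A2) for $n=1$, at the cost of a smaller $\delta$.

Define
\[
W=\bigcup_{n\ge0}\TT^n\big(K\times\{|w|\le1+1/\delta\}\big),\qquad
\Omega=\bigcap_{n\ge0}\TT^nW .
\]
These are Borel sets, because $\TT$ is a homeomorphism on each of countably many Borel pieces. Both are mapped into themselves by $\TT$. By \eqref{e:contract}, $W$ is bounded and every $\TT$-orbit enters $W$. Moreover, if $(x,w)\in\Omega$, then $w$ is a limit of second coordinates of points $\TT^n(x',0)$. In particular
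\begin{equation}\label{e:bound}
\Omega\subset K\times\{|w|\le1/\delta\}.
\end{equation}
At this stage $\Omega$ could be a null set.

\subsection{Definition and main results}
Fix a bounded Borel function $u$ on $K$ such that
\[
r=\tau+u\circ T-u>0 .
\]
If $\tau>0$, we can take $u=0$. In general we can take $u=\inf_{n\ge0}(\tau_n-n\varepsilon)$. This has values in $[-c,0]$ and satisfies $u\le\tau-\varepsilon+u\circ T$. It is this shift along the flow that spares us from accelerating $T$.

The candidate cross section is the image of
\[
\sigma:\Omega\to X,\qquad \sigma(x,w)=\pr v(x,w,u(x)).
\]
Lemma~\ref{l:action} gives $\Phi_{r(x)}\sigma(x,w)=\sigma(\TT(x,w))$.

The times $t_k(x)=\tau_k(x)+u(T^kx)$ satisfy $t_{k+1}(x)-t_k(x)=r(T^kx)$, and they increase to infinity. Let
\[
Z=\{v(x,w,t):(x,w)\in W,\ t_0(x)\le t<t_1(x)\},
\]
and let $Y$ be the subset of $Z$ where $(x,w)\in\Omega$. Since $W$ is bounded, (A3) gives
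\begin{equation}\label{e:finite}
0<\vol(Z)=\int_Wr\,d\mu<\infty .
\end{equation}

For $x\in K$ and $t_k(x)\le t<t_{k+1}(x)$, define the \emph{reduction}
\[
\rho\big(v(x,w,t)\big)=\gamma_k(x)\,v(x,w,t)=v\big(\TT^k(x,w),\,t-\tau_k(x)\big).
\]
The maps $\psi_s=\rho\circ\Phi_s$, for $s\ge0$, satisfy $\psi_s\circ\rho=\rho\circ\Phi_s$. On $Z$ they form the special semiflow over $\TT:W\to W$ with roof $r$. They map $Y$ into itself, and $\pr\circ\psi_s=\Phi_s\circ\pr$.

The heart of Theorem~\ref{t:main} is in the next two statements, which we prove in Section~\ref{s:first}.

\begin{Prop}\label{p:fibers}
The group $\Gamma$ is a lattice. There are an integer $D\ge1$ and a $\Phi_1$-invariant set $X_0\subset X$ of full measure such that, for $\xi\in X_0$:
\begin{itemize}
\item[(a)] $Y_\xi$ has $D$ points, and $\psi_1$ maps it bijectively onto $Y_{\Phi_1\xi}$;
\item[(b)] $\psi_n(Z_\xi)\subset Y$ for all large integers $n$.
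\end{itemize}
\end{Prop}

\begin{Thm}\label{t:first}
The following are equivalent:
\begin{itemize}
\item[(i)] $D=1$;
\item[(ii)] after removal of a null set from $\Omega$, the map $\sigma$ is injective and $\sigma(\Omega)$ is a cross section with first return time $r$.
\end{itemize}
When they hold, the first return map is $\TT$ and the transverse invariant measure is $\mu$.
\end{Thm}

\section{First return map}\label{s:first}

\subsection{Fibers stabilize}

\begin{proof}[Proof of Proposition~\ref{p:fibers}]
By \eqref{e:unfold} and \eqref{e:finite}, the set $\pr(Z)$ has finite positive measure. It is mapped into itself by $\Phi_1$. So it has full measure, $\Gamma$ is a lattice, and $\Phi_1$ is ergodic. The same two formulas show that $Z_\xi$ is finite for almost all $\xi$. Let $X_1$ be the set of $\xi$ for which $Z_{\Phi_n\xi}$ is finite and nonempty for every $n\in\Z$. This is an invariant set of full measure.

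Put $Y'=\bigcap_n\psi_nZ$. For $\xi\in X_1$, the sets
\[
(\psi_nZ)_\xi=\psi_n(Z_{\Phi_{-n}\xi}),\qquad n=0,1,2,\dots,
\]
form a decreasing sequence of nonempty finite sets. Hence they equal $Y'_\xi$ from some least index $N(\xi)$ on, and $Y'_\xi\neq\emptyset$. Applying $\psi_1$ with $n$ large gives $\psi_1(Y'_\xi)=Y'_{\Phi_1\xi}$. Thus $\#Y'_\xi$ does not increase along orbits. By ergodicity it is almost everywhere a constant $D\ge1$. This proves (a) for $Y'$.

Let $E_n$ be the set of $\xi\in X_1$ with $\psi_n(Z_\xi)\subset Y'$. These sets increase with $n$, since $\psi_1Y'\subset Y'$. Also $\xi\in E_n$ exactly when $N(\Phi_n\xi)\le n$. Therefore
\[
\vol(E_n)=\vol\{N\le n\}\longrightarrow\vol(X).
\]
This proves (b) for $Y'$. Let $X_0$ be an invariant set of full measure on which both statements hold.

It remains to show that $Y_\xi=Y'_\xi$ for $\xi\in X_0$. Let $\zeta=v(x,w,t)\in Z_\xi$. If $(x,w)=\TT^n(x',w')$ with $(x',w')\in W$, then $\zeta\in\psi_sZ$ for some $s\ge t_n(x')-t_0(x')$. This lower bound tends to infinity with $n$, uniformly in $x'$. So $\zeta\in Y$ implies $\zeta\in Y'$.

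Conversely, if $\zeta\in Y'$, then by (a) it has an infinite backward $\psi_1$-orbit in $Z$. Since $r$ is finite, this orbit spends only finitely many consecutive steps on any one segment of $Z$. It therefore produces an infinite backward $\TT$-orbit of $(x,w)$ in $W$, and $(x,w)\in\Omega$.
\end{proof}

\subsection{The natural extension and its entropy}
We prove parts (1) and (3) of Theorem~\ref{t:main}. By \eqref{e:unfold},
\[
\int_\Omega r\,d\mu=\vol(Y)=D\vol(X),
\]
and so $\mu(\Omega)>0$.

By Fubini's theorem, almost every $z\in W$ has a vector $v(z,t)\in Z$ that projects into $X_0$. If $z\in\Omega$, this vector has an infinite backward orbit in $Y$, so $z\in\TT\Omega$. Since $\TT$ preserves $\mu$ on each of its pieces,
\[
\int_\Omega\#\big(\Omega\cap\TT^{-1}z\big)\,d\mu(z)=\mu(\Omega).
\]
The integrand is at least one almost everywhere, hence equals one almost everywhere. Thus $\TT$ is a measure preserving bijection of $\Omega$, up to null sets.

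Proposition~\ref{p:fibers}(b) shows in the same way that almost every orbit in $W$ enters $\Omega$. Every orbit enters $W$, and preimages of null sets are null. So almost every orbit in $K\times\R^d$ enters $\Omega$.

Suppose that the backward orbits of two points of $\Omega$ have the same first coordinates. By (A1) and \eqref{e:bound}, the two points are at distance at most $2e^{c-n\varepsilon}/\delta$ for every $n$, so they coincide. Hence $(\Omega,\TT,\mu)$ is the natural extension of $T$ with the marginal measure. By \eqref{e:bound}, this measure has bounded density.

The special flow on $Y$ is a $D$-to-one extension of the geodesic flow, by Proposition~\ref{p:fibers}(a). Given a $\TT$-invariant subset of $\Omega$ of positive measure, let $E\subset Y$ be the set above it. Then $\#E_\xi$ is $\Phi_1$-invariant, and so is almost everywhere a positive constant. There are thus at most $D$ ergodic components.

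Since $u$ is bounded and $\mu|_\Omega$ is invariant,
\begin{equation}\label{e:rohlin}
\int_\Omega\tau\,d\mu=\int_\Omega r\,d\mu=D\vol(X).
\end{equation}
The special flow has entropy $d$. Abramov's formula gives $h(T)=h(\TT)=d\,D\vol(X)/\mu(\Omega)$, which is \eqref{e:entropy}. \qed

\begin{Rmk}\label{r:unique}
Almost every orbit enters $\Omega$ and stays there. Hence every finite $\TT$-invariant measure that is absolutely continuous with respect to $\mu$ is carried by $\Omega$. When $D=1$, it is a multiple of $\mu|_\Omega$. In that case every bijectivity domain of finite positive measure agrees with $\Omega$ up to a null set. This applies, after the change of coordinates, to the domains of \cite{KSS,CKS23,Sch25}.
\end{Rmk}

\subsection{The degree counts tail classes}
We prove part (2) of Theorem~\ref{t:main}. Almost every $x\in K$ has trivial stabilizer in $\Gamma$, and is the forward endpoint of a vector $\zeta$ with $\xi=\pr\zeta\in X_0$. Fix such $x$ and $\zeta$. Call the forward $\psi_1$-orbit of a point of $Y_\xi$ a \emph{strand}. There are $D$ strands, and by Proposition~\ref{p:fibers}(a) no two of them agree at any time.

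Let $x'=gx\in K$, with $g\in\Gamma$. For large integers $n$, the vector
\[
\zeta_n(x')=\rho(\Phi_n\,g\zeta)
\]
is defined. It lies in $Z_{\Phi_n\xi}$ for large $n$, because every $\TT$-orbit enters $W$. We have $\psi_1\zeta_n(x')=\zeta_{n+1}(x')$. By Proposition~\ref{p:fibers}(b), this sequence eventually agrees with a strand, which we assign to $x'$. Every strand is assigned to some point: take $g$ with $g\zeta\in Y_\xi$.

If $x'=g_1x$ and $x''=g_2x$ are assigned the same strand, then comparing forward endpoints gives $T^kx'=T^lx''$ for some $k,l$. Conversely, suppose $T^kx'=T^lx''$. The stabilizer of $x$ is trivial, so $\gamma_k(x')g_1=\gamma_l(x'')g_2$. Call this element $g$. For large $n$, both $\zeta_n(x')$ and $\zeta_n(x'')$ equal $\rho(\Phi_ng\zeta)$. Thus the tail classes in $\Gamma x\cap K$ are in bijection with the strands. \qed

\subsection{Degree one gives the first return}

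\begin{proof}[Proof of Theorem~\ref{t:first}]
Suppose $D=1$. Remove a null set from $\Omega$ so that $\TT$ is a bijection, and so that for each $z\in\Omega$ we have $\pr v(z,t)\in X_0$ for almost all $t$. Let $z=(x,w)$ and $z'=(x',w')$ be in $\Omega$, and suppose that
\[
\Phi_s\sigma(z)=\sigma(z'),\qquad 0\le s<r(x).
\]
For almost every small $\eta>0$, the vectors $v(z,u(x)+s+\eta)$ and $v(z',u(x')+\eta)$ lie in the same fiber $Y_\xi$, with $\xi\in X_0$. This fiber has one point, so $z=z'$ and $s=0$.

It follows that $\sigma$ is injective, that the first return time is $r$, and that the first return map is $\TT$. Almost every geodesic meets $\sigma(\Omega)$, since $\pr(Y)$ has full measure. The transverse measure is $\mu$, since $\vol=d\mu\,dt$.

Conversely, (ii) implies that $\pr$ is injective on a subset of full measure of $Y$. Hence $D=1$.
\end{proof}

This completes the proof of Theorem~\ref{t:main}. The last assertion of Corollary~\ref{c:factor} follows by pulling $\sigma(\Omega)$ back under the two-to-one map $\Gamma^+\backslash T^1\HH\to X$, which commutes with the flow.

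\subsection{Degree one is stable}

\begin{Prop}\label{p:cont}
Let $T$ and $T^{(1)},T^{(2)},\dots$ be admissible $\Gamma$-maps, with domains in a fixed ball, that satisfy {\rm(A2)} with a common $\delta$. Suppose that the functions $\tau^{(j)}$ are uniformly integrable. Suppose also that the set of $x\in K\cup K^{(j)}$ at which $\gamma(x)$ and $\gamma^{(j)}(x)$ are not both defined and equal has measure tending to zero.

If $T$ has degree one, then so does $T^{(j)}$ for large $j$. Moreover $\mu(\Omega^{(j)}\triangle\,\Omega)\to0$ and $h(T^{(j)})\to h(T)$.
\end{Prop}

\begin{proof}
By \eqref{e:bound}, the sets $\Omega^{(j)}$ lie in a fixed bounded set. It suffices to argue along a subsequence on which their indicators converge weak-$*$ in $L^\infty$, say to $f$. Then $0\le f\le1$, and $f$ vanishes off $K\times\R^d$. For bounded Borel $\varphi$,
\[
\int_{\Omega^{(j)}}\varphi\,d\mu=\int_{\Omega^{(j)}}\varphi\circ\TT^{(j)}d\mu=\int_{\Omega^{(j)}\cap(K\times\R^d)}\varphi\circ\TT\,d\mu+o(1).
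\]
So $f\mu$ is $\TT$-invariant. By Remark~\ref{r:unique}, $f=\beta\,1_\Omega$ for some $\beta\in[0,1]$.

Extended by zero, the functions $\tau^{(j)}$ converge to $\tau$ in $L^1$. By \eqref{e:rohlin},
\[
D^{(j)}\vol(X)=\int_{\Omega^{(j)}}\tau^{(j)}d\mu\longrightarrow\beta\int_\Omega\tau\,d\mu=\beta\vol(X).
\]
The $D^{(j)}$ are positive integers, so $\beta=1$ and $D^{(j)}=1$ for large $j$. Both $\mu(\Omega^{(j)})$ and $\mu(\Omega^{(j)}\cap\Omega)$ now tend to $\mu(\Omega)$. The convergence of entropy follows from \eqref{e:entropy}.
\end{proof}

\section{Cusps and continued fractions}

\subsection{Two criteria}
Suppose that $\infty$ is a cusp of $\Gamma$. A $\Gamma$-map is \emph{cuspidal} if all of its branches lie in $\Gamma_\infty F$ for some finite set $F\subset\Gamma$. Then $|\tau|\le\max_{g\in F}\big|\log|g'|\big|$, and this bound is locally integrable. So (A3) holds, and the functions $\tau$ of cuspidal maps with a common $F$ and domains in a fixed ball are uniformly integrable.

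\begin{Lem}\label{l:expand}
A cuspidal $\Gamma$-map that satisfies {\rm(A2)}, and for which $\gamma_n(x)$ is never the identity when $n\ge1$, is admissible.
\end{Lem}

\begin{proof}
We must prove (A1). Fix $o\in\HH$. By Lemma~\ref{l:action},
\[
\gamma_n(x)\,v(x,0,\tau_n(x))=v(\TT^n(x,0),0),
\]
and by (A2) these vectors lie in a fixed compact set. So there is a constant $L$ such that $(x,e^{-\tau_n(x)})$ is within distance $L$ of $\gamma_n(x)^{-1}o$, for all $x$ and all $n\ge0$. Heights in $\Gamma o$ are bounded, by \eqref{e:shimizu}. Hence $\tau_n\ge-c_0$ for some constant $c_0$.

Let $M$ be the number of $g\in\Gamma$ that move $o$ by at most $2L+1$. For fixed $x$ the elements $\gamma_n(x)$ are distinct, so any interval of length one contains $\tau_n(x)$ for at most $M$ indices $n$. Thus for each $n$ there is $k\le n$ with $\tau_k(x)\ge n/M-c_0-1$. Therefore
\[
\tau_n(x)=\tau_k(x)+\tau_{n-k}(T^kx)\ge n/M-2c_0-1 .\qedhere
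\]
\end{proof}

An element of $\Gamma_\infty$ acts on $(x,w)$ by its usual action on $x$, and by its linear part on $w$.

\begin{Prop}\label{p:cusp}
Let $T$ be admissible and cuspidal. If almost every $\Gamma_\infty$-orbit in $\R^d\times\R^d$ meets $\Omega$ in at most $k$ points, then $D\le k$.
\end{Prop}

\begin{proof}
We claim that there is $\eta>0$ such that
\begin{equation}\label{e:high}
\hgt\big(\gamma(x)\zeta\big)\ge\eta\qquad\text{for all }\zeta=v(x,w,t)\in Y.
\end{equation}
Consider the segment $t_0(x)\le t\le t_1(x)$. Its initial vector lies in a fixed compact set. Since $F$ is finite and $\Gamma_\infty$ preserves heights, the image of this vector under $\gamma(x)$ has height bounded below. The image of the final vector is $v(\TT(x,w),u(Tx))$, which also lies in a fixed compact set. Horoballs are convex, so the claim follows.

The vectors of height greater than $H^2/\eta$ form a set of positive measure. Choose one of them, $\zeta_0=v(z_0,t)$, such that $\xi=\pr\zeta_0\in X_0$, the stabilizer of $z_0$ in $\Gamma_\infty$ is trivial, and $\Gamma_\infty z_0$ meets $\Omega$ in at most $k$ points.

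For $\zeta=v(x,w,t')\in Y_\xi$, write $\gamma(x)\zeta=g_\zeta\zeta_0$ with $g_\zeta\in\Gamma$. By \eqref{e:shimizu} and \eqref{e:high}, we have $g_\zeta\in\Gamma_\infty$. Also $g_\zeta z_0=\TT(x,w)\in\Omega$. For large $n$ we have $\psi_n\zeta=\rho(\Phi_ng_\zeta\zeta_0)$, so Proposition~\ref{p:fibers}(a) shows that $g_\zeta$ determines $\zeta$. The $D$ points $g_\zeta z_0$ are thus distinct points of $\Gamma_\infty z_0\cap\Omega$.
\end{proof}

\subsection{Triangle groups}\label{ss:triangle}
Let $T=T_{m,q,\alpha}$, and write $x_n=T^nx$ and $y_n=\gamma_n(x)\infty$. By Lemma~\ref{l:expand}, admissibility reduces to the following.

\begin{Lem}\label{l:gap}
There is $\delta>0$, locally uniform in $\alpha\in(0,1)$, such that $y_n$ is finite and $|x_n-y_n|\ge\delta$ for all $n\ge1$.
\end{Lem}

\begin{proof}
\emph{The map.} The transformation $C$ has order $m$. The finite points in its orbit of $\infty$ are
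\[
p_j=\frac{\sin(j\pi/m)}{\sin((j+1)\pi/m)},\qquad 0=p_0<\dots<p_{m-2}=a,
\]
with $Cp_j=p_{j-1}$ for $j\ge1$, $C0=\infty$ and $C\infty=a$. Together with $\infty$, these points cut the circle into $m$ \emph{arcs}, which $C$ permutes cyclically.

Since $|\ell_-|+(\ell_+-a)=b<2$, we have $|\ell_-|(\ell_+-a)<1$. Hence
\begin{equation}\label{e:exit}
\ell_-\le z<0\quad\Longrightarrow\quad Cz=a+1/|z|>\ell_+ .
\end{equation}
Given $x\in I_\alpha$, let $j\in\{0,\dots,m-1\}$ be such that $z=C^jx<0$. The points $x,Cx,\dots,C^{j-1}x$ are positive and decreasing, so they lie in $I_\alpha$. Thus, for some $k\ge1$,
\[
Tx=\begin{cases} z+k\lambda&\text{if }z<\ell_-,\\ Cz-k\lambda&\text{if }z\ge\ell_-.\end{cases}
\]
If $x>a$ then $Cz=x$, and by \eqref{e:exit} the first case occurs.

\smallskip
\emph{Two finite orbits.} The maps
\[
Ux=A^{-1}Cx=-b-\frac1x,\qquad Vx=AC^{-1}x=\lambda-\frac1{x-a}
\]
are conjugate to $x\mapsto b-1/x$, by $x\mapsto-x$ and by $x\mapsto x-a$ respectively. So the description of $C$ applies to them, with $q$ in place of $m$. The points $f_i=V^i\lambda$ decrease from $f_0=\lambda$ to $f_{q-2}=a$. The points $U^i(-b)$ increase from $-b$ to $U^{q-2}(-b)=0$. If $j<m-2$, then $p_j-\lambda<-b$. In that case $U^i(p_j-\lambda)<0$ for $0\le i\le q-2$, and
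\[
U^{q-1}(p_j-\lambda)=U^{-1}(p_j-\lambda)=C^{-1}p_j=p_{j+1}.
\]

Define $e_0,\dots,e_N$ as follows. Start at $e_0=-\lambda=p_0-\lambda$. From $p_j-\lambda$ with $j<m-2$, apply $U$ exactly $q-2$ times and then $A^{-1}U$, arriving at $p_{j+1}-\lambda$. From $p_{m-2}-\lambda=-b$, apply $U$ exactly $q-2$ times, arriving at $e_N=0$. Then $e_i<0$ for $i<N$, and
\[
e_{i+1}=A^{1-k_i}Ue_i,\qquad k_i\in\{1,2\}.
\]
When $k_i=2$, the point $Ue_i$ is one of the $p_j$.

Let $e_i^+$ be obtained by applying the same transformations to $e_0^+=-\lambda+\eta$, and let $f_i^-=V^i(\lambda-\eta)$. Choose $\eta>0$ so small that $I_\alpha\subset[e_0^+,f_0^-]$ and, for all $i$,
\[
e_i<e_i^+<e_i+1/\lambda,\qquad f_i^-<f_i .
\]
Let $\delta$ be the least of the numbers $e_i^+-e_i$ and $f_i-f_i^-$. These choices can be made locally uniformly in $\alpha$.

\smallskip
\emph{The induction.} Call $(x,y)\in I_\alpha\times\R$ \emph{good} if it is of one of the following types:
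\begin{align*}
(\mathrm L_i)&\quad y<e_i\ \text{ and }\ x\ge e_i^+;\\
(\mathrm R_i)&\quad y>f_i\ \text{ and }\ x\le f_i^-;\\
(\mathrm M)&\quad y<p_j\ \text{ and }\ x\ge p_j+\delta\ \text{ for some }j.
\end{align*}
A good pair satisfies $|x-y|\ge\delta$. We show that $(x',y')=(\gamma(x)x,\gamma(x)y)$ is good whenever $(x,y)$ is good.

\smallskip
\noindent{\bf Case 1.} The point $y$ is outside the closure of the arc containing $x$. This covers type $(\mathrm M)$, type $(\mathrm L_i)$ with $x>0$, and type $(\mathrm R_i)$ with $x<a$.

With $z=C^jx<0$ as above, we have $C^jy\in(0,\infty)$. If $z<\ell_-$, then $y'=C^jy+k\lambda>\lambda$, and the new pair is of type $(\mathrm R_0)$. Otherwise $y'=C^{j+1}y-k\lambda<a-k\lambda$. If $k\ge2$, this gives type $(\mathrm L_0)$. If $k=1$, then $y'<-b$ and $x'=-b+1/|z|>-b+1/\lambda$. This gives type $(\mathrm L_i)$, where $e_i=-b$.

\smallskip
\noindent{\bf Case 2.} The pair is of type $(\mathrm L_i)$ and $x<0$.

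Then $i<N$, and $\gamma(x)=A^{1-k}U$ with $k\ge1$. The map $U$ is increasing on $[-\infty,0)$, so $Uy<Ue_i$ and $Ux\ge Ue_i^+$. If $k=k_i$, we get type $(\mathrm L_{i+1})$. If $k>k_i$, then $y'<e_{i+1}-\lambda\le-\lambda$, and we get type $(\mathrm L_0)$. If $k=1$ and $k_i=2$, then $y'<Ue_i=p_j$ and $x'\ge Ue_i^+\ge p_j+\delta$, which is type $(\mathrm M)$.

\smallskip
\noindent{\bf Case 3.} The pair is of type $(\mathrm R_i)$ and $x>a$.

Then $i<q-2$, and $\gamma(x)=A^{k-1}V$ with $k\ge1$. The map $V$ is increasing on $(a,+\infty]$. If $k=1$, we get type $(\mathrm R_{i+1})$. If $k\ge2$, then $y'>f_{i+1}+\lambda\ge\lambda$, and we get type $(\mathrm R_0)$.

\smallskip
The same computations apply to the initial pair $(x,\infty)$. If $0<x<a$, use Case 1. If $x<0$, use Case 2 with $i=0$ and $y=-\infty$. If $x>a$, use Case 3 with $i=0$ and $y=+\infty$. So $(x_n,y_n)$ is good for all $n\ge1$.
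\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:families}(2)]
The map is cuspidal for $G_{m,q}$, with $F=\{C,\dots,C^{m-1}\}$. It is admissible by Lemmas~\ref{l:expand} and~\ref{l:gap}. Each orbit of $\Gamma_\infty=\langle A\rangle$ meets $I_\alpha$ once, so $D=1$ by Proposition~\ref{p:cusp}. Theorem~\ref{t:main} gives the cross section, ergodicity and the entropy formula.

Fix $\alpha$. If $\Gamma x$ contains neither endpoint of $I_\alpha$, then membership of $x$ in the interval and the branch at $x$ are both unchanged for nearby parameters. Hence Proposition~\ref{p:cont} applies, and the entropy is continuous.
\end{proof}

\subsection{The $\alpha$-Rosen fractions}

\begin{proof}[Proof of Theorem~\ref{t:families}(1)]
The map $T_{q,\alpha}$ is cuspidal for $G_q^*$, with $F=\{x\mapsto\pm1/x\}$. We claim that $y_n$ is finite and $y_n\le x_n-\delta$ for $n\ge1$, with $\delta$ locally uniform in $\alpha$.

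First let $\alpha<1$. We use the notation of the proof of Lemma~\ref{l:gap} with $m=2$, so that every $k_i$ is $1$. The digit $k$ in $T_{q,\alpha}x=|1/x|-k\lambda$ is at least one. For $x<0$ this is \eqref{e:exit}, and for $x>0$ it follows from $1/x>1\ge\ell_+$.

Let $(x,y)$ be of type $(\mathrm L_i)$. If $x<0$, then $\gamma(x)=A^{1-k}U$, and Case 2 shows that the image is of type $(\mathrm L_{i+1})$ or $(\mathrm L_0)$. If $x>0$, then $y'=1/y-k\lambda<-\lambda$, which gives type $(\mathrm L_0)$. Finally, $(x_1,y_1)$ is the image of $(-|x|,-\infty)$ under $A^{1-k}U$. Since $-|x|\ge e_0^+$, the computation of Case 2 applies to it with $i=0$. So every $(x_n,y_n)$ with $n\ge1$ is of some type $(\mathrm L_i)$, and the claim holds.

The value $\alpha=1$ occurs only for $q=3$. For $q=3$ and $\alpha\in[1/2,1]$, we have $x_n\ge-1/2$, and $k\ge2$ whenever $x<0$. Induction then gives $y_n\le-1$, so the claim holds with $\delta=1/2$.

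By Lemma~\ref{l:expand}, the map is admissible. The second coordinate of $\TT^n(x,0)$ is $1/(y_n-x_n)<0$, so $\Omega\subset I_\alpha\times(-\infty,0]$. The group $\Gamma_\infty$ acts by $(x,w)\mapsto(\pm x+k\lambda,\pm w)$, with the same sign in both places. An orbit with $w\neq0$ therefore meets $\Omega$ at most once, and $D=1$ by Proposition~\ref{p:cusp}.

Now apply Theorem~\ref{t:main} and Corollary~\ref{c:factor}. The coarea of $G_q^*$ is $\pi(q-2)/(2q)$, which gives the entropy formula. Continuity follows as in part (2).
\end{proof}

\subsection{Continued fractions in higher dimension}
Let $\Lambda$ be a discrete group of Euclidean isometries of $\R^d$, and let $K$ be a Borel fundamental domain for $\Lambda$. Let $\iota$ be inversion in the unit sphere, followed by an orthogonal map. Define $Tx$ to be the point of $K$ in the orbit $\Lambda\iota x$. Assume that $\Gamma=\langle\Lambda,\iota\rangle$ is discrete, and that $K$ lies in the ball $|x|\le\kappa$ for some $\kappa<1$. In the terminology of \cite{LV}, these are the discrete proper Iwasawa continued fractions on $\R^d$, and they are \emph{complete} when $\Lambda=\Gamma_\infty$.

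\begin{Thm}\label{t:higher}
The map $T$ is admissible, of degree at most $[\Gamma_\infty:\Lambda]<\infty$. In particular it has an invariant probability measure of bounded density, and a natural extension on a subset of $\R^{2d}$ with Lebesgue measure.

If $\Lambda=\Gamma_\infty$, then this natural extension is a first return map of the geodesic flow on $X$, and $h(T)\mu(\Omega)=d\vol(X)$. In that case, for fixed $\kappa$, the entropy is continuous in $K$ with respect to convergence in measure.
\end{Thm}

\begin{proof}
The group $\Lambda$ is cocompact, so it contains a nontrivial translation. An element of $\Gamma_\infty$ with ratio different from one would conjugate this to arbitrarily short translations, contradicting discreteness. So $\infty$ is a cusp, and $[\Gamma_\infty:\Lambda]$ is finite.

The map is cuspidal, with $F=\{\iota\}$. We have
\[
\tau(x)=-2\log|x|\ge-2\log\kappa,\qquad |Tx-\gamma(x)\infty|=|\iota x|\ge1/\kappa .
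\]
The first inequality gives (A1). Together they give $|w_{n+1}|\le\kappa+\kappa^2|w_n|$, and so (A2) holds with $\delta=(1-\kappa^2)/\kappa$.

Almost every $\Gamma_\infty$-orbit meets $K\times\R^d$ in $[\Gamma_\infty:\Lambda]$ points. Apply Proposition~\ref{p:cusp} and Theorem~\ref{t:main}. For continuity, note that the branches for two domains $K$ and $K'$ agree almost everywhere on $K\cap K'\cap T^{-1}K'$. So Proposition~\ref{p:cont} applies.
\end{proof}

For example, let $\iota z=1/z$ and $\Lambda=\Z[i]$. Then $\Gamma=\mathrm{PSL}_2(\Z[i])$ and $[\Gamma_\infty:\Lambda]=2$. Thus every shifted Hurwitz algorithm whose square has closure inside the open unit disc has degree at most two. This includes the asymmetric shifts, to which the results of \cite{LV} do not apply. The folded algorithms, for which $\Lambda=\Gamma_\infty$, have degree one.

\section{Additional remarks}

\subsection{Maps of higher degree}
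Arnoux and Schmidt \cite{AS13} gave an interval map whose natural extension is realized by later returns of the flow, and not by the first. In fact every degree occurs. Let $S=T_{3,1}$ be the Gauss map, which has degree one for $\mathrm{PGL}_2(\Z)$. Its power $S^k$ inherits (A1) and (A2), and satisfies (A3) because the Gauss density is bounded above and below. By Remark~\ref{r:unique} and Theorem~\ref{t:main}(1), the maps $S$ and $S^k$ have the same domain $\Omega$. Then \eqref{e:rohlin} shows that $S^k$ has degree $k$.

\subsection{The hypotheses}
Discreteness cannot be dropped. As in the examples of $\beta$-expansions in \cite{AS19}, the map $x\mapsto2x\bmod1$ satisfies (A1)--(A3), but its set $\Omega$ lies in the line $w=0$.

Nor can (A3) be dropped. For $x=[0;a_1,a_2,\dots]$ with unbounded partial quotients, let $n(x)$ be the least $n\ge1$ with $a_{n+1}>a_1$, and put $Tx=S^{n(x)}x$. This $\mathrm{PGL}_2(\Z)$-map inherits (A1) and (A2) from $S$. The first partial quotient increases strictly along its orbits, so it has no invariant probability measure.

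Finally, our method does not describe the shape of $\Omega$, and so does not evaluate $h(T)$ and $\mu(\Omega)$ separately. For that one still needs explicit constructions such as those of \cite{KSS,CKS23,Sch25}.

\end{document}
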